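\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{The Optimal von Bahr--Esseen Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constant in the 1965 inequality of von Bahr and Esseen, $\E|X_1+\dots+X_n|^p\le C\sum_i\E|X_i|^p$, for independent centered random variables and every $1<p<2$. It is
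\[
C_p=\max_{0<\lambda<1}\frac{\E|\Pi_\lambda-\lambda|^p}{\lambda},
\]
where $\Pi_\lambda$ is a Poisson variable with mean $\lambda$. For every $p$ this is strictly smaller than the constant obtained by Pinelis in 2015, and it is too small to be valid for martingales. The same constant bounds the centered moment of a sum of independent variables with arbitrary means.

The proof treats the inequality as an optimization problem over product measures. It reduces that problem in turn to marginals with two Dirac masses, to rare jumps in a single direction, to compound Poisson laws, and to one Poisson law.

As applications, we obtain the best constants for random vectors in Hilbert space, for infinitely divisible laws, and for the main effects of a function of independent inputs in $L^q$, $q>2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The best constant problem}

Variances of independent random variables add. When the variables are only known to have a moment of order $p\in(1,2)$, the standard substitute for this identity is the inequality of von Bahr and Esseen \cite{vBE}: if $X_1,\dots,X_n$ are independent and centered, then
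\begin{equation}\label{eq:vBE}
\E|X_1+\dots+X_n|^p\le C\sum_{i=1}^n\E|X_i|^p
\end{equation}
with $C=2$. It is a basic tool for sums and empirical means of heavy-tailed data. Von Bahr and Esseen already showed that the constant $2$ can be lowered, and further improvements have followed (see Subsection \ref{sec:comp}). As far as we know, the least constant valid for all $n$ has not been determined for any $p\in(1,2)$. This paper determines it for all of them.

We start from the key idea of the Optimal Uncertainty Quantification framework of Owhadi, Scovel, Sullivan, McKerns and Ortiz \cite{OUQ}. The best bound implied by given information is the value of an optimization problem, and, under independence and moment constraints, that problem can be restricted to products of measures with few atoms. Here the admissible set and the value are
\begin{equation}\label{eq:U}
\mathcal A_p:=\left\{(X_1,\dots,X_n)\,\middle|\,
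\begin{matrix} n\ge1,\ X_i\text{ independent},\\ \E X_i=0,\ \sum_i\E|X_i|^p\le1\end{matrix}\right\},
\qquad
\mathcal U(\mathcal A_p):=\sup_{\mathcal A_p}\E\Big|\sum_iX_i\Big|^p .
\end{equation}
By homogeneity, $\mathcal U(\mathcal A_p)$ is the best constant in \eqref{eq:vBE}.

\subsection{Motivating example and outline of the paper}

For symmetric variables, \eqref{eq:vBE} holds with $C=1$ \cite{vBE}. The following example shows how skewness produces a larger value.

\begin{eg}\label{eg:rare}
A system has $n$ components, which fail independently with probability $\lambda/n$. Let $X_i$ be the indicator of the $i$th failure minus its mean. The centering terms add up to a shift of size $\lambda$, but their contribution to the right-hand side of \eqref{eq:vBE} is of order $n^{1-p}$. Thus $\sum_i\E|X_i|^p\to\lambda$ as $n\to\infty$. The sum is bounded in $L^2$ and converges in law to $\Pi_\lambda-\lambda$, where $\Pi_\lambda$ is Poisson with mean $\lambda$. Therefore
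\begin{equation}\label{eq:Cp}
\mathcal U(\mathcal A_p)\ge C_p:=\sup_{\lambda>0}\frac{\E|\Pi_\lambda-\lambda|^p}{\lambda}.
\end{equation}
For small $\lambda$ the ratio is $1+\lambda^{p-1}+O(\lambda)$, so $C_p>1$.
\end{eg}

Our main result, Theorem \ref{thm:main}, says that equality holds in \eqref{eq:Cp}.

\paragraph{Reduction theorems.}
After the reduction to two Dirac masses per marginal, each variable is described by the size, direction and probability of one jump. The number of variables is still unbounded, and most of the work lies in what follows. Optimality of the smallest jump forces the law of the other variables to be concentrated at the scale of that jump. An argument of Littlewood--Offord type then shows that jumps are rare. We prove that the $p$th moment is subadditive over two groups of rare jumps with opposite directions, so only one direction need be considered. In that configuration Bernoulli variables can be replaced by Poisson variables, and a convexity argument leaves a single jump size.

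\paragraph{Outline of the paper.}
Section \ref{sec:main} states the optimal inequality. Section \ref{sec:gen} gives two extensions and a comparison with earlier bounds. Section \ref{sec:red} states the reductions and deduces the main theorem from them. Section \ref{sec:sens} applies the result to sensitivity analysis, and Section \ref{sec:concl} lists remaining questions. The proofs are collected in Section \ref{sec:proofs}.

\section{The Optimal Inequality}\label{sec:main}

Throughout the paper, $1<p<2$ and $C_p$ is defined by \eqref{eq:Cp}. We prove a statement stronger than \eqref{eq:vBE}, in which the variables on the right-hand side need not be centered.

\begin{thm}\label{thm:main}
Let $X_1,\dots,X_n$ be independent real random variables with finite moments of order $p$. Then
\begin{equation}\label{eq:main}
\E\Big|\sum_{i=1}^n(X_i-\E X_i)\Big|^p\le C_p\sum_{i=1}^n\E|X_i|^p ,
\end{equation}
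and the inequality is strict unless every $X_i$ vanishes almost surely. No smaller constant is valid for all $n$, even for centered and identically distributed variables. In particular, $\mathcal U(\mathcal A_p)=C_p$.
\end{thm}

\begin{rmk}
The left-hand side of \eqref{eq:main} is invariant under translations of the $X_i$. Hence each $\E|X_i|^p$ may be replaced by $\min_{m\in\R}\E|X_i-m|^p$.
\end{rmk}

The best constant previously available in \eqref{eq:vBE} is, to our knowledge, that of Pinelis \cite{PinelisVBE}:
\begin{equation}\label{eq:gamma}
\widetilde C_p:=\max_{0\le w\le1}\gamma(w),\qquad \gamma(w):=(1-w)^p-w^p+pw^{p-1}.
\end{equation}

\begin{prop}\label{prop:const}
\begin{enumerate}
\item[(i)] The supremum in \eqref{eq:Cp} is attained at some $\lambda_p\in(0,1)$, and $1<C_p<\widetilde C_p$.
\item[(ii)] The function $p\mapsto C_p$ is log-convex and strictly decreasing. It tends to $2$ as $p\downarrow1$ and to $1$ as $p\uparrow2$.
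\item[(iii)] For every $p\in(1,2)$ there is a martingale difference sequence that violates \eqref{eq:vBE} with $C=C_p$.
\end{enumerate}
\end{prop}

Table \ref{tab:num} shows the size of the improvement.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$p$ & $1.1$ & $1.25$ & $1.5$ & $1.75$ & $1.9$\\
\hline\hline
$2^{2-p}$ & $1.866$ & $1.682$ & $1.414$ & $1.189$ & $1.072$\\
$\widetilde C_p$ & $1.724$ & $1.524$ & $1.307$ & $1.141$ & $1.054$\\
$C_p$ & $1.656$ & $1.410$ & $1.188$ & $1.066$ & $1.021$\\
\hline
\end{tabular}
\caption{Earlier constants and the optimal constant. The entries are rounded numerical evaluations and are not used in the proofs.}
\label{tab:num}
\end{table}

\section{Generalizations and Comparisons}\label{sec:gen}

\subsection{Random vectors and infinitely divisible laws}

\begin{cor}\label{cor:vec}
Let $\mathcal H\ne\{0\}$ be a separable Hilbert space, or $L^r[0,1]$ with $p\le r\le2$. For independent $\mathcal H$-valued random vectors with finite moments of order $p$,
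\[
\E\Big\|\sum_{i=1}^n(X_i-\E X_i)\Big\|^p\le C_p\sum_{i=1}^n\E\|X_i\|^p ,
\]
and the constant is optimal.
\end{cor}

\begin{cor}\label{cor:id}
Let $\nu$ be a measure on $\R\setminus\{0\}$ with $\int|x|^p\,\nu(\mathrm dx)<\infty$, and let $Z$ have characteristic function $t\mapsto\exp\int(e^{itx}-1-itx)\,\nu(\mathrm dx)$. Then
\[
\E|Z|^p\le C_p\int|x|^p\,\nu(\mathrm dx),
\]
with equality for $\nu=\lambda_p\delta_1$.
\end{cor}

\subsection{Comparisons with other methods}\label{sec:comp}

\begin{itemize}
\item \textbf{Symmetrization and characteristic functions.} Von Bahr and Esseen \cite{vBE} obtained the constant $2-1/n$, and a second constant that tends to $1$ as $p\uparrow2$.

\item \textbf{Interpolation.} Inequality \eqref{eq:main} is elementary with constant $2$ for $p=1$ and with constant $1$ for $p=2$. The Riesz--Thorin theorem gives the well-known constant $2^{2-p}$ in between.

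\item \textbf{Martingale methods.} Pinelis \cite{PinelisVBE} proved, for martingale differences, that
\[
\E|X_1+\dots+X_n|^p\le\E|X_1|^p+\widetilde C_p\sum_{i=2}^n\E|X_i|^p ,
\]
and that $\widetilde C_p$ is the best constant in this form; see \cite{DFM} for a recent use. This does not determine the best constant in \eqref{eq:vBE}, where the first term is multiplied by $C$ as well. By Proposition \ref{prop:const}(iii), no argument that applies to all martingales can reach $C_p$.

\item \textbf{Re-centering.} The case $n=1$ of \eqref{eq:main} compares $\E|X-\E X|^p$ with $\E|X|^p$. The best constant for that case is known \cite{Mori,PinelisRC}.

\item \textbf{Exact Rosenthal inequalities.} Poisson laws are known to be extremal in several moment problems with $p>2$ \cite{Utev,FHJSZ,PinelisRos}. A central tool there is the comparison of a sum with its accompanying compound Poisson law, for test functions with a convex second derivative. For $1<p<2$ that comparison fails already for a single random sign $X$: its accompanying law has variance one and nonconstant modulus, and so has a $p$th moment smaller than $\E|X|^p=1$. We can pass to Poisson variables only after finding the structure of an extremizer.
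\end{itemize}

\section{Reduction of the Optimization Problem}\label{sec:red}

Reductions to finitely supported marginals go back to Hoeffding \cite{Hoeffding55}. The general form in \cite{OUQ} rests on Winkler's description of extreme points of moment sets \cite{Winkler}. The two-point case is also the first step in the recent proofs of Gaffke's conjecture by Vlassis and Thomas \cite{VT} and of Samuels' conjecture by Ling \cite{Ling}. The results of this section are proved in Subsection \ref{sec:proofsred}.

Write $\eps:=2-p\in(0,1)$ and $f(t):=|t|^p$. The function $f$ is continuously differentiable, and $f'$ is the integral of the locally integrable function $f''(t)=p(p-1)|t|^{-\eps}$. We use two kernels:
\begin{align}
k(z)&:=\frac{f'(z+1)-f'(z)}{p}=(p-1)\int_0^1|z+t|^{-\eps}\,\mathrm dt,\label{eq:k}\\
g(z)&:=f(z+1)-f(z)-f'(z)=\int_0^1(1-t)f''(z+t)\,\mathrm dt.\label{eq:g}
\end{align}
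Observe that
\begin{equation}\label{eq:gfacts}
g(-w)=\gamma(w)\quad\text{for }0\le w\le1,\qquad g(z)\le g(0)=1\quad\text{for }z\ge0 .
\end{equation}

\begin{defn}
For a tuple $X=(X_1,\dots,X_n)$ of independent variables with finite moments of order $p$, let
\[
J(X):=\E\Big|\sum_i(X_i-\E X_i)\Big|^p-C_p\sum_i\E|X_i|^p .
\]
The tuple is \emph{critical} if $J(X)\ge0$ and $\sum_i\E|X_i|^p>0$.
\end{defn}

We have to show that there are no critical tuples.

\subsection{Reduction to two Dirac masses}

\begin{prop}\label{prop:two}
Suppose that critical tuples exist, and let $n$ be their least length. Then there is a critical tuple of length $n$ of the form
\[
X_i=x_i(B_i-a_i),\qquad 0<|x_1|\le\dots\le|x_n|\le1,
\]
where the $B_i$ are independent Bernoulli variables with means $\pi_i$, such that
\begin{equation}\label{eq:a}
0<a_i\le\pi_i\le\tfrac12,\qquad \pi_i(1-a_i)^{p-1}=(1-\pi_i)a_i^{p-1}.
\end{equation}
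Moreover, with $b:=\sum_j\pi_jx_j$ and $Z_i:=\big(\sum_{j\ne i}x_jB_j-b\big)/x_i$, it satisfies
\begin{equation}\label{eq:foc}
\E k(Z_i)\ge C_p\,k(-a_i),\qquad \E g(Z_i)\ge C_p\,\gamma(a_i)\qquad(1\le i\le n).
\end{equation}
\end{prop}

Two consequences of \eqref{eq:a} will be used repeatedly:
\begin{equation}\label{eq:cost}
\E|B_i-a_i|^p=\pi_i(1-a_i)^{p-1},\qquad
k(-a_i)=\frac{(1-a_i)^{p-1}}{1-\pi_i}\ge(1-\pi_i)^{-\eps}.
\end{equation}

\subsection{Reduction to jumps in one direction}

The first inequality in \eqref{eq:foc} can hold only if $Z_i$ is concentrated, and the next lemma makes this precise. Its proof combines the pairing idea behind Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Erdos} with the device of conditioning down to fair coins, as in Kolmogorov's work on concentration functions \cite{Kolmogorov}. Write
\[
Q(Z):=\sup_{t\in\R}\P[t-1<Z\le t].
\]

\begin{lem}\label{lem:LO}
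\begin{enumerate}
\item[(i)] Every real random variable $Z$ satisfies $\E k(Z)\le(2Q(Z))^\eps\le2^\eps$.
\end{enumerate}
Now let $Z=z_0+\sum_jw_jN_j$ be a finite sum with $|w_j|\ge1$. Suppose that the $N_j$ are independent, and that each is either Poisson or Bernoulli with mean at most $\frac12$.
\begin{enumerate}
\item[(ii)] If $\E k(Z)>1$, then $-1<z_0<0$.
\item[(iii)] If the $w_j$ have the same sign, then $Q(Z)\le\max\{\frac12,\P[N_j=0\text{ for all }j]\}$.
\end{enumerate}
\end{lem}

The second lemma shows that two variables skewed in opposite directions satisfy \eqref{eq:vBE} with constant one.

\begin{lem}\label{lem:skew}
Let $X$ and $Y$ be independent centered variables with finitely many values. If each takes its smallest value with probability at least $\frac12$, then
\[
\E|X-Y|^p\le\E|X|^p+\E|Y|^p .
\]
\end{lem}

\begin{prop}\label{prop:one}
In the tuple of Proposition \ref{prop:two}, all the $x_i$ have the same sign. Moreover,
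\begin{equation}\label{eq:small}
a_i<\tfrac29\quad\text{and}\quad b/x_i<\tfrac23\qquad(1\le i\le n).
\end{equation}
\end{prop}

\subsection{Reduction to one Poisson law}

For $x\in[0,1]^n$ and $\lambda\in[0,\infty)^n$, let $N_j$ be independent Poisson variables with means $\lambda_j$, and put
\[
J_\Pi(x,\lambda):=\E\Big|\sum_jx_j(N_j-\lambda_j)\Big|^p-C_p\sum_j\lambda_jx_j^p .
\]
Replacing a Bernoulli variable by a Poisson variable with the same mean increases expectations of convex functions (compare \cite{Hoeffding56}). Here it increases the subtracted term too. Under \eqref{eq:small}, the first effect is the larger one.

\begin{prop}\label{prop:poi}
The tuple of Proposition \ref{prop:two} satisfies $J(X)<J_\Pi\big((|x_i|)_i,(\pi_i)_i\big)$.
\end{prop}

The last reduction varies the atoms of a L\'evy measure, a method used for $p>2$ by Pinelis \cite{PinelisRos}.

\begin{prop}\label{prop:atom}
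For every $n$, $x\in[0,1]^n$ and $\lambda\in[0,\infty)^n$, it holds that $J_\Pi(x,\lambda)\le0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If critical tuples existed, Propositions \ref{prop:two}, \ref{prop:poi} and \ref{prop:atom} would give $0\le J(X)<J_\Pi\le0$. This proves \eqref{eq:main} and its strictness. Example \ref{eg:rare} shows that the constant is optimal.
\end{proof}

\section{Application to Sensitivity Analysis}\label{sec:sens}

Let $G$ be an integrable function of independent inputs $\xi_1,\dots,\xi_n$. The \emph{main effect} of the $i$th input is
\[
G_i:=\E[G\mid\xi_i]-\E G .
\]
Variance-based sensitivity analysis relies on Bessel's inequality $\sum_i\E G_i^2\le\E G^2$. The dual form of Theorem \ref{thm:main} is its optimal extension to higher moments.

\begin{thm}\label{thm:dual}
Let $q>2$ and $p=q/(q-1)$. For every $G\in L^q$,
\[
\sum_{i=1}^n\E|G_i|^q\le C_p^{\,q-1}\,\E|G|^q .
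\]
No smaller constant is valid for all $n$, all inputs and all $G$.
\end{thm}

For $q=3$ the constant is approximately $1.411$, whereas interpolation gives $2$.

\section{Conclusions}\label{sec:concl}

\paragraph{The worst case is a count of rare events.}
The optimization problem \eqref{eq:U} ranges over arbitrarily many arbitrary laws, yet its value is the maximum of an explicit function of one variable. It is approached by many identical components, each of which rarely fails.

\paragraph{Remaining questions.}
Two related problems are not settled here.
\begin{itemize}
\item What is the best constant for a fixed number $n\ge2$ of summands, and do identically distributed variables attain it?
\item Which other moment functions in the class considered in \cite{PinelisVBE} have Poisson extremizers? Our proof uses the homogeneity of $|t|^p$.
\end{itemize}

\section{Appendix: Proofs}\label{sec:proofs}

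We begin with Section \ref{sec:red}, since the other proofs depend on it. We use two standard identities for a Poisson variable $N$ with mean $\lambda$ and a function $F$ of polynomial growth:
\begin{equation}\label{eq:poisson}
\frac{\mathrm d}{\mathrm d\lambda}\E F(N)=\E[F(N+1)-F(N)],\qquad
\E[(N-\lambda)F(N)]=\lambda\,\E[F(N+1)-F(N)].
\end{equation}
Since $tf'(t)=pf(t)$, the second identity gives
\begin{equation}\label{eq:ratio}
\E|\Pi_\lambda-\lambda|^p/\lambda=\E k(\Pi_\lambda-\lambda).
\end{equation}
The kernel $k$ is bounded, so $C_p$ is finite. Recall from Example \ref{eg:rare} that $C_p>1$.

\subsection{Proofs for Section \ref{sec:red}}\label{sec:proofsred}

\begin{proof}[Proof of Proposition \ref{prop:two}]
\emph{Two atoms.} A nondegenerate law $\mu$ with mean $m$ can be written as
\[
\mu=\mu(\{m\})\,\delta_m+\frac1M\iint_{l<m<r}\big[(r-m)\delta_l+(m-l)\delta_r\big]\,\mu(\mathrm dl)\,\mu(\mathrm dr),
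\]
where $M=\int(t-m)_+\,\mu(\mathrm dt)$. Hence every law with mean $m$ is a mixture of laws with mean $m$ and at most two atoms. Decompose each marginal of a critical tuple of length $n$ in this way. The means are unchanged, so by Tonelli's theorem both terms of $J$ are the averages of the corresponding terms for the component product measures. A component that is not critical either has $J<0$ or is the zero tuple. The zero tuple does not have full weight and the average of $J$ is nonnegative, so some component is critical.

Let $\mathcal T$ be the set of independent $n$-tuples in which each variable takes at most two values, at distance at most $1$ from each other. By scaling, $\mathcal T$ contains a critical tuple.

\emph{A maximizer.} Translating a variable so that $0$ lies in the convex hull of its values, by the smallest possible amount, does not decrease $J$. So the supremum of $J$ on $\mathcal T$ is its supremum over tuples $x_i(B_i-a_i)$ with
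\[
(x_i,\pi_i,a_i)\in[-1,1]\times[0,\tfrac12]\times[0,1].
\]
It is attained, by continuity. If the maximum is positive, every maximizer is critical. If it is zero, the critical tuple already found is a maximizer. Fix a critical maximizer $X$.

None of its variables is constant. Indeed, not all are constant, since then $J(X)<0$, and deleting a constant variable would leave a shorter critical tuple. Thus $X_i=x_i(B_i-a_i)$ with $x_i\ne0$ and $0<\pi_i\le\frac12$, and we order the variables by $|x_i|$. Translations preserve $\mathcal T$ and the first term of $J$, so $a_i$ minimizes $a\mapsto\E|B_i-a|^p$. This gives $0<a_i<1$ and the equation in \eqref{eq:a}. That equation reads
\[
\frac{a_i}{1-a_i}=\Big(\frac{\pi_i}{1-\pi_i}\Big)^{1/(p-1)},
\]
and so $a_i\le\pi_i$.

\emph{Optimality conditions.} Fix $i$, let $l<r$ be the values of $X_i$, and put
\[
W:=\sum_{j\ne i}X_j-\sum_j\E X_j,\qquad \Gamma(t):=\E f(W+t)-C_pf(t).
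\]
If the law of $X_i$ is varied with its mean $m$ fixed, then $J$ equals $\E\Gamma(X_i)$ plus a constant. Let $L$ be the affine function that agrees with $\Gamma$ at $l$ and $r$. Replacing $r$ by a point of $(m,r)$, or $l$ by a point of $(l,m)$, and adjusting the weights to keep the mean, stays within $\mathcal T$. By maximality, $\Gamma\le L$ on both intervals. Hence
\[
\Gamma'(l)\le\frac{\Gamma(r)-\Gamma(l)}{r-l}\le\Gamma'(r).
\]
With $y:=-a_ix_i$ we have $\{l,r\}=\{y,y+x_i\}$. For either sign of $x_i$, it follows that
\[
x_i\big(\Gamma'(y+x_i)-\Gamma'(y)\big)\ge0,\qquad \Gamma(y+x_i)-\Gamma(y)-x_i\Gamma'(y)\ge0 .
\]
For $x\neq0$, homogeneity gives
\[
x\big(f'(t+x)-f'(t)\big)=p|x|^pk(t/x),\qquad f(t+x)-f(t)-xf'(t)=|x|^pg(t/x).
\]
Since $(W+y)/x_i=Z_i$ and $y/x_i=-a_i$, we obtain \eqref{eq:foc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LO}]
Let $U$ be uniform on $[0,1]$ and independent of $Z$. Then $Z+U$ has density $\varphi(t)=\P[Z\in I_t]$, where $I_t:=(t-1,t]$. Suppose that $\varphi(t)+\varphi(-t)\le M$ for all $t>0$. This sum has integral one on $(0,\infty)$ and $t^{-\eps}$ is decreasing, so \eqref{eq:k} gives
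\begin{equation}\label{eq:bath}
\E k(Z)=(p-1)\int_0^\infty t^{-\eps}\big(\varphi(t)+\varphi(-t)\big)\,\mathrm dt
\le(p-1)M\int_0^{1/M}t^{-\eps}\,\mathrm dt=M^\eps .
\end{equation}
Taking $M=2Q(Z)$ proves (i).

For the other parts, realize $N_j$ as the number of heads in $N_j'$ independent tosses of a fair coin, where $N_j'$ is of the same type as $N_j$ and has twice its mean. Condition on $N'=(N_j')_j$. If $N'=0$, then $Z=z_0$. If $N'\ne0$, then reversing one specified coin changes $Z$ by at least $1$, so
\begin{equation}\label{eq:half}
\P[Z\in I_t\mid N']\le\tfrac12\qquad\text{for all }t\in\R .
\end{equation}

(ii) For $t>0$ we have $I_t\cap I_{-t}\subseteq(-1,0)$. If $z_0\notin(-1,0)$, it follows that
\[
\P[Z\in I_t\mid N']+\P[Z\in I_{-t}\mid N']\le1,
\]
both when $N'=0$ and when $N'\ne0$. Then \eqref{eq:bath} applies with $M=1$.

(iii) If $z_0\notin I_t$, then $\P[Z\in I_t]\le\frac12$ by \eqref{eq:half}. If $z_0\in I_t$, then $Z\in I_t$ exactly when all the $N_j$ vanish, because the $w_j$ have one sign and modulus at least $1$.
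\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:skew}]
We may assume that neither variable is zero. We use the identity, familiar as the covariance formula for fractional Brownian motion,
\begin{equation}\label{eq:fbm}
f(x)+f(y)-f(x-y)=\int_0^x\!\!\int_0^yf''(s-t)\,\mathrm dt\,\mathrm ds ,
\end{equation}
in which the integrals are oriented.

Let $m_X:=\E X_+=\E X_-$, and let $S_\pm$ have the densities $\P[\pm X>s]/m_X$ on $s>0$. Let $-u$ be the smallest value of $X$. Then $S_-\le u$, and $\P[X>s]\le\frac12\le\P[-X>s]$ for $0<s<u$. Hence $S_-$ is stochastically smaller than $S_+$, and we couple them so that $S_-\le S_+$. Define $m_Y$ and $T_-\le T_+$ from $Y$ in the same way, independently of $(S_-,S_+)$.

Take expectations in \eqref{eq:fbm} and separate the four quadrants. The densities are bounded and compactly supported, so all the integrals are finite, and
\begin{multline*}
\E f(X)+\E f(Y)-\E f(X-Y)\\
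=m_Xm_Y\,\E\big[f''(S_+-T_+)+f''(S_--T_-)-f''(S_++T_-)-f''(S_-+T_+)\big].
\end{multline*}
If $S_+\ge T_+$, then $|S_+-T_+|\le S_++T_-$ and $|S_--T_-|\le S_-+T_+$. If $S_+<T_+$, then $|S_+-T_+|\le S_-+T_+$ and $|S_--T_-|\le S_++T_-$. Since $f''(t)$ is a decreasing function of $|t|$, the bracket is nonnegative in both cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
\emph{One direction.} Since $|x_1|$ is minimal, the variable
\[
Z_1=-\frac b{x_1}+\sum_{j\ge2}\frac{x_j}{x_1}B_j
\]
has the form considered in Lemma \ref{lem:LO}. By part (i) of that lemma, \eqref{eq:foc} and \eqref{eq:cost},
\begin{equation}\label{eq:Q}
(2Q(Z_1))^\eps\ge\E k(Z_1)>(1-\pi_1)^{-\eps}>1 .
\end{equation}
In particular, $(1-\pi_1)Q(Z_1)>\frac12$.

Let $I_\pm:=\{j:\pm x_j>0\}$. Fix one of the two signs, condition on the $B_j$ with $j\notin I_\pm$, and apply Lemma \ref{lem:LO}(iii). This gives
\[
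Q(Z_1)\le\max\Big\{\tfrac12,\prod_{j\in I_\pm\setminus\{1\}}(1-\pi_j)\Big\}.
\]
Since $Q(Z_1)>\frac12$, we conclude that
\[
\prod_{j\in I_\pm}(1-\pi_j)\ge(1-\pi_1)Q(Z_1)>\tfrac12 .
\]
Thus each of the two sums $\sum_{j\in I_\pm}|x_j|(B_j-\pi_j)$ takes its smallest value with probability greater than $\frac12$. Their difference is $\sum_j(X_j-\E X_j)$, so Lemma \ref{lem:skew} yields
\[
J(X)\le J\big((X_j)_{j\in I_+}\big)+J\big((X_j)_{j\in I_-}\big).
\]
If both index sets were nonempty, both terms on the right would be negative, by the minimality of $n$. Hence the $x_j$ have one sign. Replacing $X$ by $-X$ changes neither the $Z_i$ nor the ratios $b/x_i$, so we assume that the $x_j$ are positive.

\emph{Three facts about $\gamma$.} First, $\gamma\ge1$ on $[0,\frac12]$. Indeed,
\[
\gamma''(w)=p(p-1)\big[(1-w)^{-\eps}-w^{-\eps}-\eps w^{-1-\eps}\big]<0\qquad(0<w\le\tfrac12),
\]
while $\gamma(0)=1$ and $\gamma(\frac12)=p\,2^{1-p}\ge1$.

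Second, $\gamma$ is decreasing on $[\frac29,1)$. The inequality $e^{-t}\ge1-t$ gives
\[
\frac{w^\eps\gamma'(w)}{p}=1-\eps-w-(1-w)\Big(\frac{w}{1-w}\Big)^{\eps}
\le\eps\Big[(1-w)\log\frac{1-w}{w}-1\Big],
\]
and for $w\ge\frac29$ the last bracket is at most $\frac79\log\frac72-1<0$.

Third, $\gamma(\frac23)\le1$. Since $3^\eps\le1+2\eps$ and $(\frac32)^\eps\le1+\frac\eps2$,
\[
\gamma(\tfrac23)=\tfrac19\,3^\eps+\tfrac89\big(\tfrac32\big)^\eps\big(1-\tfrac{3\eps}4\big)
\le\tfrac19(1+2\eps)+\tfrac89\big(1-\tfrac\eps4\big)=1 .
\]

\emph{The bounds \eqref{eq:small}.} By \eqref{eq:Q} and Lemma \ref{lem:LO}(ii), $b<x_1$. Fix $i$ and put $\beta:=b/x_i$, so that $a_i\le\pi_i\le\beta<1$. Every $x_j$ exceeds $b$, so $Z_i$ either equals $-\beta$ or is positive. By \eqref{eq:gfacts}, \eqref{eq:foc} and the first fact,
\[
\max\{\gamma(\beta),1\}\ge\E g(Z_i)\ge C_p\gamma(a_i)>\gamma(a_i)\ge1 .
\]
Therefore $\gamma(\beta)>\gamma(a_i)\ge1$. The second fact now gives $a_i<\frac29$. The second and third together give $\beta<\frac23$.
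\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poi}]
By Proposition \ref{prop:one} we may assume that all $x_i>0$. By \eqref{eq:cost},
\[
J(X)=\E f\Big(\sum_ix_iB_i-b\Big)-C_p\sum_ix_i^p\,\pi_i(1-a_i)^{p-1}.
\]
For $i=1,\dots,n$ in turn, replace $B_i$ by an independent Poisson variable $N_i$ with mean $\pi_i$, and delete the factor $(1-a_i)^{p-1}$. The final expression is $J_\Pi$, so it suffices to show that each step produces a strict increase.

Consider step $i$, and drop the index from $\pi_i,a_i,B_i,N_i$. Before the step, the argument of $f$ is $x_i(Z+B)$, where $Z$ is obtained from $Z_i$ by the earlier replacements. Thus $Z$ is independent of $B$ and $N$, $\E Z=-\pi$, and $Z\ge-b/x_i>-\frac23$. The step changes the expression by $x_i^p(\Delta_1-\Delta_2)$, where
\[
\Delta_1:=\E f(Z+N)-\E f(Z+B),\qquad \Delta_2:=C_p\,\pi\big(1-(1-a)^{p-1}\big).
\]

\emph{Lower bound for $\Delta_1$.} Let $F(j):=\E f(Z+j)$. For integers $m\ge0$,
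\[
F(m)=F(0)+m\big(F(1)-F(0)\big)+\sum_{j\ge0}(m-j-1)_+\big(F(j+2)-2F(j+1)+F(j)\big).
\]
The second difference equals $\E f''(Z+j+U+U')$, with $U,U'$ independent and uniform on $[0,1]$. Moreover,
\[
\sum_{j\ge0}\E(N-j-1)_+=\E\binom N2=\frac{\pi^2}2,\qquad
\sum_{j\ge0}j\,\E(N-j-1)_+=\E\binom N3=\frac{\pi^3}6 .
\]
Let $K$ be a further independent variable with $\P[K=j]=2\pi^{-2}\,\E(N-j-1)_+$, so that $\E K=\pi/3$. Since $\E N=\E B$, we obtain
\[
\Delta_1=\frac{\pi^2}2\,p(p-1)\,\E|\Xi|^{-\eps},\qquad \Xi:=Z+K+U+U' .
\]
Now $\E\Xi=1-\frac{2\pi}3$ and $\E\Xi_-\le\E(\frac23-U-U')_+=\frac4{81}$. Since $a\le\pi$,
\[
\E|\Xi|\le1-\frac{2\pi}3+\frac8{81}\le D:=\frac{11}{10}-\frac{2a}3 .
\]
Jensen's inequality and the bound $p/2=1-\eps/2\ge2^{-\eps}$ give
\begin{equation}\label{eq:gain}
\Delta_1\ge(p-1)\,\pi^2\,(2D)^{-\eps}.
\end{equation}

\emph{Upper bound for $\Delta_2$.} Put $s:=a/(1-a)$. Then $1+s=1/(1-a)$ and, by \eqref{eq:a}, $s^{1-\eps}=\pi/(1-\pi)$. Applying \eqref{eq:foc}, \eqref{eq:cost} and Lemma \ref{lem:LO}(i) to the original tuple gives
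\[
C_p\le 2^\eps/k(-a)=2^\eps(1-\pi)(1+s)^{p-1}.
\]
By H\"older's inequality,
\[
(1+s)^{p-1}-1=(p-1)\int_0^s(1+t)^{-\eps}\,\mathrm dt\le(p-1)\,s^{1-\eps}\big(\log(1+s)\big)^\eps .
\]
Consequently,
\begin{equation}\label{eq:loss}
\Delta_2\le2^\eps\pi(1-\pi)\big[(1+s)^{p-1}-1\big]\le(p-1)\,\pi^2\Big(2\log\frac1{1-a}\Big)^{\eps}.
\end{equation}

By \eqref{eq:gain} and \eqref{eq:loss}, it remains to check that
\[
\Big(\frac{11}{10}-\frac{2a}3\Big)\log\frac1{1-a}<\frac14\qquad\text{for }0\le a\le\frac29 .
\]
On this interval the logarithm is at most $\log\frac97<0.26$, so the derivative of the left-hand side is at least $1-\frac23\cdot0.26>0$. At $a=\frac29$ the left-hand side is less than $\frac{257}{270}\cdot0.26<\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atom}]
Suppose that $\sup J_\Pi>0$ for some $n$.

\emph{A maximizer.} Put $\theta_j:=\lambda_jx_j^p$. The $j$th summand has variance $\theta_jx_j^\eps\le\theta_j$, so
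\[
J_\Pi\le\Big(\sum_j\theta_j\Big)^{p/2}-\sum_j\theta_j .
\]
Hence $J_\Pi>0$ implies $\sum_j\theta_j<1$. Choose a maximizing sequence along which all $x_j$ and $\theta_j$ converge. A summand with $x_j\to0$ tends to zero in $L^2$, so deleting it does not decrease the limit of $J_\Pi$. For the other summands, $\lambda_j$ converges. By continuity, the supremum is attained.

Delete the zero summands of a maximizer and merge those with equal $x_j$. We are left with $0<x_1<\dots<x_r\le1$ and $\lambda_1,\dots,\lambda_r>0$. By the definition of $C_p$, a single summand gives $J_\Pi\le0$. Thus $r\ge2$.

\emph{Optimality conditions.} Let $S:=\sum_jx_j(N_j-\lambda_j)$ and $b:=\sum_j\lambda_jx_j$, and define
\[
\Psi(t):=C_pt^p-\E\big[f(S+t)-f(S)-tf'(S)\big],\qquad t>0 .
\]
The Poisson series involved, and their first derivatives, converge locally uniformly. So \eqref{eq:poisson} gives
\[
\frac{\partial J_\Pi}{\partial\lambda_j}=-\Psi(x_j),\qquad
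\frac{\partial J_\Pi}{\partial x_j}=-\lambda_j\Psi'(x_j).
\]
The parameters $\lambda_1,\lambda_2,x_1$ can be moved in both directions, and $x_2$ can be decreased. Hence
\begin{equation}\label{eq:Psi}
\Psi(x_1)=\Psi(x_2)=\Psi'(x_1)=0,\qquad \Psi'(x_2)\le0 .
\end{equation}
The equation $\Psi'(x_1)=0$ says that $\E k(S/x_1)=C_p>1$. By Lemma \ref{lem:LO}(ii), $b<x_1$.

\emph{Convexity.} Since $S\ge-b$, the function $\Psi$ is twice continuously differentiable on $(b,\infty)$, where
\[
\Psi''(t)=p(p-1)\,t^{-\eps}\big(C_p-\E(1+S/t)^{-\eps}\big).
\]
The function $u\mapsto\E(1+uS)^{-\eps}$ is strictly convex on $[0,1/b)$. Since $\E S=0$, Jensen's inequality shows that it is smallest at $u=0$. It is therefore strictly increasing, and so $t^\eps\Psi''(t)$ is strictly increasing on $(b,\infty)$.

By \eqref{eq:Psi} and Rolle's theorem, $\Psi'(t_1)=0$ for some $t_1\in(x_1,x_2)$, and then $\Psi''(t_0)=0$ for some $t_0\in(x_1,t_1)$. Hence $\Psi''>0$ on $[t_1,x_2]$, which gives $\Psi'(x_2)>0$. This contradicts \eqref{eq:Psi}.
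\end{proof}

\subsection{Proofs for Sections \ref{sec:main}, \ref{sec:gen} and \ref{sec:sens}}

\begin{proof}[Proof of Proposition \ref{prop:const}]
Let $m(\lambda):=\E|\Pi_\lambda-\lambda|^p$.

(i) By \eqref{eq:ratio}, $m(\lambda)/\lambda\to k(0)=1$ as $\lambda\downarrow0$. For $\lambda\ge1$ we have $m(\lambda)\le\lambda^{p/2}\le\lambda$. Since $C_p>1$, the supremum is attained at some $\lambda_p\in(0,1)$, where $m'(\lambda_p)=C_p$. By \eqref{eq:poisson} and \eqref{eq:gfacts},
\begin{equation}\label{eq:mprime}
m'(t)-1=\E g(\Pi_t-t)-1\le e^{-t}\big(\gamma(t)-1\big)\qquad(0<t<1).
\end{equation}
At $t=\lambda_p$ this gives $0<C_p-1\le e^{-\lambda_p}(\widetilde C_p-1)$.

(ii) For fixed $\lambda$, the ratio $m(\lambda)/\lambda$ is log-convex in $p\in(1,2]$ and equals $1$ at $p=2$. The supremum has the same two properties. It exceeds $1$ for $p<2$, so it is strictly decreasing. By \eqref{eq:ratio} and Lemma \ref{lem:LO}(i), $C_p\le2^{2-p}$. Finally, for each $\lambda\in(0,1)$ the ratio tends to $2e^{-\lambda}$ as $p\downarrow1$. The two limits follow.

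(iii) Take the variables of Example \ref{eg:rare} with $\lambda=\lambda_p$, and replace by zero all those after the first failure. The result is a martingale difference sequence $(Y_i)$. As $n\to\infty$, we have $\sum_i\E|Y_i|^p\to1-e^{-\lambda}$ and
\[
\E\Big|\sum_iY_i\Big|^p\to e^{-\lambda}\lambda^p+\int_0^\lambda e^{-t}(1-t)^p\,\mathrm dt=\int_0^\lambda e^{-t}\gamma(t)\,\mathrm dt .
\]
By \eqref{eq:mprime}, the last integral is at least $1-e^{-\lambda}+(C_p-1)\lambda$, which exceeds $C_p(1-e^{-\lambda})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vec}]
For $p\le r\le2$, the space $L^r[0,1]$ is linearly isometric to a subspace of $L^p[0,1]$ \cite{BDK}. The case $r=2$ covers separable Hilbert spaces. So we may assume that the vectors take values in $L^p[0,1]$ and, by approximation, that they take finitely many values. Apply \eqref{eq:main} at each point of $[0,1]$ and integrate. Vectors lying on one line show that the constant is optimal.
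\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:id}]
If $\nu$ is finite, apply \eqref{eq:main} to $n$ independent variables with law $\nu/n+(1-\nu(\R)/n)\delta_0$. Their centered sum converges in law to $Z$, and Fatou's lemma gives the inequality. In general, restrict $\nu$ to $\{|x|>\eta\}$, let $\eta\downarrow0$, and use Fatou's lemma again. The equality case is the definition of $\lambda_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
If each $X_i\in L^p$ is a function of $\xi_i$ and $S:=\sum_i(X_i-\E X_i)$, then
\begin{equation}\label{eq:adjoint}
\E[GS]=\sum_i\E[G_iX_i].
\end{equation}
Take $X_i:=|G_i|^{q-1}\sgn G_i$ and $A:=\sum_i\E|G_i|^q=\sum_i\E|X_i|^p$. By \eqref{eq:adjoint}, H\"older's inequality and Theorem \ref{thm:main},
\[
A\le(\E|G|^q)^{1/q}(C_pA)^{1/p}.
\]
This is the asserted inequality, since $q/p=q-1$.

Conversely, suppose that it holds with a constant $K$. Given independent $X_i\in L^p$, take $\xi_i:=X_i$ and $G:=|S|^{p-1}\sgn S$. By \eqref{eq:adjoint} and H\"older's inequality,
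\[
\E|S|^p\le\big(K\,\E|S|^p\big)^{1/q}\Big(\sum_i\E|X_i|^p\Big)^{1/p}.
\]
So \eqref{eq:main} holds with the constant $K^{p/q}$, and therefore $K\ge C_p^{\,q-1}$.
\end{proof}

\end{document}
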